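\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathbb{S}^n}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\minimize}{minimize}

\title{Nonconvex Robust Low-Rank Matrix Recovery Has\\ Exponentially Many Spurious Local Minima}
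\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the landscape of the factored $\ell_1$-loss for recovering an $n\times n$ positive semidefinite matrix of rank $r$ from $m$ Gaussian measurements. Li, Zhu, So, and Vidal showed that its global minima give exact recovery when $m\gtrsim nr$, and they asked whether it has spurious local minima. Its expectation has none, and neither does the $\ell_2$-loss on outlier-free data. We prove that with high probability the $\ell_1$-loss has at least $2^{(1/2-\eps)nr}$ of them, counted up to rotation, whenever $C_\eps nr\le m\le n^2/\operatorname{polylog}(n)$. This holds for every ground-truth matrix and every fixed corruption of at most half of the measurements, including the case of no corruption. The minima have relative error close to one and lie in disjoint basins whose width and depth are at least fixed powers of $n/m$. A subgradient method with small step sizes cannot leave these basins, even when it is slightly perturbed. The proof plants a stable approximate minimum, bounds the second moment of the resulting likelihood ratio by an exact change of variables, and concludes by concentration in Hamming distance.
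\end{abstract}

\section{Introduction}

Many tasks in signal processing and machine learning ask for a low-rank matrix that explains a small number of linear measurements, some of which may be grossly wrong. A standard model is
\begin{equation}\label{eq:model}
y=\cA(X^\star)+s^\star,\qquad \cA(X)=(\ip{A_1}{X},\dots,\ip{A_m}{X}),
\end{equation}
where $X^\star=U^\star U^{\star\T}\in\R^{n\times n}$ is positive semidefinite (PSD) of rank $r$, the matrices $A_i$ have i.i.d.\ standard Gaussian entries, and $s^\star$ is a sparse vector of outliers. For large problems one writes $X=UU^\T$ and runs a local search method on the factor $U\in\R^{n\times r}$.

When $s^\star=0$ and the loss is $\|y-\cA(UU^\T)\|_2^2$, the success of local search has a geometric explanation. As soon as $m\gtrsim nr$, every local minimum is global and every other critical point is a strict saddle~\cite{BNS,GJZ}. Gradient descent avoids such saddles from almost every initial point~\cite{Lee}. To handle outliers, Li, Zhu, So, and Vidal~\cite{LZSV} studied the nonsmooth problem
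\begin{equation}\label{eq:f}
\minimize_{U\in\R^{n\times r}}\ \Big\{f(U):=\frac1m\|y-\cA(UU^\T)\|_1\Big\}.
\end{equation}
They proved that for $m\gtrsim nr$ and a fraction of outliers bounded below $\frac12$, the global minima of $f$ are the factors of $X^\star$, and that the subgradient method (SubGM) converges linearly from nearby points. In their experiments the SubGM also succeeded from random points. This led them to ask whether~\eqref{eq:f} has spurious local minima, that is, local minima that are not global.

\subsection{Our Goal and Main Results}

Our goal is to answer this question. There are good reasons to expect a benign landscape. The expectation of $f(U)$ is a strictly increasing function of $\|UU^\T-X^\star\|_F$, so it has no spurious local minima. Moreover, the restricted isometry constants of $\cA$ are as small as we wish once $m/(nr)$ is a large constant. Nevertheless, the landscape is far from benign.

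\begin{thm}[informal; see Theorem~\ref{thm:main} for the formal statement]\label{thm:informal}
Fix $\eps>0$, a rank-$r$ PSD matrix $X^\star$, and a vector $s^\star$ with at most $m/2$ nonzero entries. If $C_\eps nr\le m\le n^2/\log^{20}n$, then with high probability $f$ has at least $2^{(1/2-\eps)nr}$ spurious local minima, no two of which differ by a rotation. Each lies in its own basin, which the SubGM with small step sizes never leaves.
\end{thm}

We make three comments. First, the range of $m$ starts at the information-theoretic order $nr$. It ends within a polylogarithmic factor of $n(n+1)/2$, where the linear system ceases to be underdetermined. Thus, in essentially the whole regime where low rank is needed, more measurements do not make the landscape benign.

Second, the minima are not caused by outliers, ill-conditioning, or a misspecified rank. For $s^\star=0$, the same data give an $\ell_2$-loss with no spurious local minimum and an $\ell_1$-loss with exponentially many. In particular, no restricted isometry property (RIP) of order $O(r)$ with a fixed positive constant, of either $\ell_2$ or $\ell_1/\ell_2$ type, can exclude them.

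Third, the basins are not microscopic. When $r$ and $m/n$ are fixed, their width and depth are bounded below independently of $n$. Hence, for small step sizes, convergence to $X^\star$ from almost every initial point is false, and so a global theory for~\eqref{eq:f} cannot rest on saddle avoidance alone. This is compatible with the experiments in~\cite{LZSV}: we do not claim that a typical random initialization is trapped.

The mechanism is as follows. Consider a rank-$r$ matrix of norm about $\sqrt{nr/m}\,\|X^\star\|_F$ whose range is orthogonal to that of $X^\star$. There the expected gradient is small enough to be cancelled by sampling noise. Suppose that this cancellation occurs and that slightly more than $nr$ residuals nearly vanish. The corresponding kinks then make the loss grow linearly in all directions other than rotations, which overrides the negative curvature towards $X^\star$. We call such a configuration a \emph{trap}. A given matrix is very unlikely to be a trap, but there are many candidates. The main difficulty is that different candidates are strongly correlated, because most of their residuals have the same signs. We handle this in Section~\ref{sec:second} with a change of variables that works at every angle between two candidates.

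\subsection{Related Work}

Local convergence for~\eqref{eq:f} follows from sharpness and weak convexity~\cite{LZSV,CCD}. Convergence from spectral or small initializations, also with an overestimated rank, is proved in~\cite{DJCQZ,MF23}. Less is known about the global landscape. For $r=1$, Ma and Fattahi~\cite{MF21} showed that every critical point is close to the truth or has small norm. Our minima are of the second kind. They also showed that the true solutions can be saddles when there are outliers and the rank is overestimated~\cite{MFsaddle}. For the $\ell_2$-loss, spurious local minima are known for specially constructed operators with RIP constant $\frac12$~\cite{ZJSL}.

For the fully observed problem $\min_u\|uu^\T-u^\star u^{\star\T}\|_1$ the landscape is benign~\cite{GS,JL}, and the SubGM with small diminishing step sizes reaches a global minimum from almost every point of a bounded set when $u^\star$ has no zero entry~\cite{CLL}. Both~\cite{GS} and~\cite{CLL} list the landscape of robust matrix recovery among the problems that remain to be understood. Theorem~\ref{thm:informal} shows that their conclusions do not extend to Gaussian measurements.

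The closest work is that of Wang, D\'iaz, and Jiang~\cite{WDJ} on $\ell_1$ phase retrieval. Using Kac--Rice formulas and a second moment bound, they prove that in any \emph{fixed} dimension at least four, the expected number of spurious local minima diverges as $m\to\infty$, and that one exists with limiting probability at least $0.136$. Their minima lie near a sphere of saddles of the expected loss. The observation that kinks can turn such saddles into empirical local minima appears there. Our result concerns a different model, in which the relevant saddle is a single point. It holds with probability tending to one, at the optimal order of $m$, and for growing rank, and it bounds the typical number and the size of the basins from below. Minima pinned by as many kinks as there are variables were also observed, through simulations and physics arguments, for the linear perceptron~\cite{FSU}.

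We borrow several general ideas. Planting a solution in a random instance is a standard device; see, e.g.,~\cite{AC}. Amplifying a weak second moment bound by concentration goes back to Frieze~\cite{Frieze}. Our joint parametrization of residuals and multipliers is that of Minty~\cite{Minty}, which also underlies the description of high-dimensional robust regression in~\cite{EK}.

\subsection{Notation}

We write $\Sym$ for the symmetric $n\times n$ matrices with the Frobenius inner product, and $\mathcal O_r$ for the orthogonal group. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix. The subdifferential of $|\cdot|$ is $\Sign$, applied entrywise to vectors. The standard Gaussian density on any Euclidean space is $\varphi$. Logarithms are natural. The letter $C$ denotes universal constants that may change from line to line, and $a\asymp b$ means that $a/b$ lies between two positive universal constants.

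\section{Problem Setup and Preliminaries}\label{sec:setup}

Only the symmetric part of $A_i$ enters~\eqref{eq:f}. We therefore regard $A=(A_1,\dots,A_m)$ as i.i.d.\ standard Gaussian vectors in $\Sym$. By scaling we assume $\|X^\star\|_F=1$, so the $y_i\sim N(s_i^\star,1)$ are independent. The vector $s^\star$ is deterministic, with at most $m/2$ nonzero entries. We put $F(X)=\|\cA(X)-y\|_1$, so that $f(U)=F(UU^\T)/m$.

Throughout, $\eps\in(0,\frac12)$ is fixed, $n\ge3$, and
\begin{equation}\label{eq:range}
C_\eps nr\le m\le n^2/\log^{20}n .
\end{equation}
We use the parameters
\[
d=nr,\quad \omega=\frac nm,\quad \ell=\log\frac1\omega,\quad \eps_0=\frac{\eps}{100},\quad \eta=\frac{\eps_0}{\ell},\quad \nu=\omega^5,\quad \rho=\sqrt{1-\nu^2}.
\]
From~\eqref{eq:range} we get $C_\eps r\le 1/\omega\le n/\log^{20}n$. Hence $\ell\le\log n$ and
\begin{equation}\label{eq:room}
\frac{(\eta^9d)^2}{m}\ge \eps_0^{18}\,r^2\log^2 n .
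\end{equation}
By taking $C_\eps$ large, we may assume that $\eta$, $d/m$, $1/\log n$, $(r\log n)/n$, and $m/(\eta^9d)^2$ are below any prescribed constant depending on $\eps$. We may also assume that $\omega$, and hence $1/d\le\omega$, is below any prescribed power of $\eta$. We use these facts without further comment.

\subsection{Probabilistic Tools}

We need three standard results.

\begin{lem}[{\cite[Theorem II.13]{DS}}]\label{lem:smin}
The smallest singular value of a $k\times l$ standard Gaussian matrix, $k\ge l$, is at least $\sqrt k-\sqrt l-t$ with probability at least $1-e^{-t^2/2}$, for every $t>0$.
\end{lem}

\begin{lem}[\cite{McD}]\label{lem:hamming}
Let $\cS\subset(\Sym)^m$ be compact, and let $D(A)$ be the least number of the matrices $A_i$ that must be replaced to obtain an element of $\cS$. Then $\Pr[A\in\cS]\cdot\Pr[D(A)>h]\le e^{-h^2/m}$ for all $h>0$.
\end{lem}

Lemma~\ref{lem:hamming} follows by multiplying the two bounded-difference estimates $\Pr[\pm(D-\E D)\ge t]\le e^{-2t^2/m}$.

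\begin{lem}[{\cite[Chapter 7]{Eaton}}]\label{lem:corner}
For $k\ge2r$, the upper left $r\times r$ block of a Haar distributed matrix in $\mathcal O_k$ has density proportional to $\det(\mathrm{Id}-Z^\T Z)^{(k-2r-1)/2}$ on $\{\|Z\|<1\}$.
\end{lem}

We also need the upper half of the $\ell_1/\ell_2$-RIP for all subsets of the measurements. The proof is in Appendix~\ref{app}.

\begin{prop}[upper RIP on subsets]\label{prop:rip}
With probability at least $1-e^{-d}$, every nonempty $\Lambda\subseteq\{1,\dots,m\}$ and every $\Delta\in\Sym$ of rank at most $2r$ satisfy
\begin{equation}\label{eq:rip}
\sum_{i\in\Lambda}|\ip{A_i}{\Delta}|\le 5\Big(\sqrt{|\Lambda|d}+|\Lambda|\sqrt{\log(em/|\Lambda|)}\Big)\|\Delta\|_F .
\end{equation}
\end{prop}

We call $A$ \emph{regular} if it has this property. In that case $\|\cA(\Delta)\|_1\le10m\|\Delta\|_F$ for all such $\Delta$.

\subsection{Traps and Their Basins}

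Let $\cP$ be the set of rank-$r$ orthogonal projectors $P$ with $PX^\star=0$, and let $\pi$ be the uniform probability measure on $\cP$. For $P\in\cP$ define
\[
E_P=P/\sqrt r,\qquad T_P=\{\Delta\in\Sym:(\mathrm{Id}-P)\Delta(\mathrm{Id}-P)=0\}.
\]
Thus $T_P$ is the tangent space at $P$ to the rank-$r$ matrices. It has dimension at most $d$, contains the unit vector $E_P$, is orthogonal to $X^\star$, and consists of matrices of rank at most $2r$. Our candidates are the matrices $\tau E_P$, where $\tau$ is a deterministic number with
\begin{equation}\label{eq:tau}
\tfrac12\sqrt{d/m}\le\tau\le7\sqrt{d/m}.
\end{equation}
Its value is fixed in Lemma~\ref{lem:calib}.

\begin{defi}[trap]
We say that $P\in\cP$ is a trap of strength $\alpha$ for $A$ if
\[
F(\tau E_P+\Delta)\ge F(\tau E_P)+\alpha\eta^4d\,\|\Delta\|_F-\tau\omega^4m\qquad\text{for all }\Delta\in T_P .
\]
\end{defi}

Put $\sigma=(\tau/\sqrt r)^{1/2}\asymp\omega^{1/4}$ and $R=\sigma\omega^2\asymp\omega^{9/4}$. The set of factors of $\tau E_P$ and the basin around it are
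\[
\cU_P=\{V\in\R^{n\times r}:VV^\T=\sigma^2P\},\qquad \cB_P=\{U:\dist(U,\cU_P)\le R\},
\]
where distance is measured in the Frobenius norm. The set $\cU_P$ is an orbit of $\mathcal O_r$, and $f$ is constant on it.

\begin{prop}[traps give basins]\label{prop:basin}
Let $A$ be regular and let $P$ be a trap of strength $1$. Then on the boundary of $\cB_P$, the function $f$ exceeds its value on $\cU_P$ by at least $\omega^4$. Furthermore, if $U\in\cB_P$, $D\in\partial f(U)$, $\|\Xi\|_F\le\omega^2$, and $0\le\mu\le\omega^5$, then $U-\mu(D+\Xi)\in\cB_P$.
\end{prop}

\begin{proof}
Let $V$ be a point of $\cU_P$ nearest to $U\in\cB_P$, and set $H=U-V$. Optimality over rotations makes $V^\T H$ symmetric, and $V^\T V=\sigma^2\mathrm{Id}$. Hence $\Delta=VH^\T+HV^\T\in T_P$ satisfies
\[
\|\Delta\|_F^2=2\sigma^2\|H\|_F^2+2\|V^\T H\|_F^2\ge\sigma^2\|H\|_F^2 .
\]
Since $UU^\T=\tau E_P+\Delta+HH^\T$ and $d/m=r\omega$, the trap inequality and regularity give
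\[
f(U)-f(V)\ge\eta^4r\omega\sigma\|H\|_F-10\|H\|_F^2-\tau\omega^4 .
\]
Suppose that $R/4\le\|H\|_F\le R$. Then $\|H\|_F^2\le\sigma\omega^2\|H\|_F$ and $\tau\omega^4\le4\sqrt r\sigma\omega^2\|H\|_F$. Therefore
\begin{equation}\label{eq:annulus}
f(U)-f(V)-10\|H\|_F^2\ge\tfrac12\eta^4r\omega\sigma\|H\|_F\ge2\omega^{3/2}\|H\|_F .
\end{equation}
Taking $\|H\|_F=R$ proves the first claim.

Every subgradient has the form $D=\frac2m\sum_it_iA_iU$ with $t\in\Sign(\cA(UU^\T)-y)$; see~\cite[Section 3.3]{LZSV}. Regularity gives $\|D\|_F\le20\|U\|\le40\sigma$, so $\|D+\Xi\|_F\le1$. If $\|H\|_F<R/4$, the step has length at most $\omega^5$ and stays in $\cB_P$. Otherwise we use
\[
f(V)\ge\tfrac1m\ip{t}{\cA(VV^\T)-y}\ge f(U)-\ip DH-10\|H\|_F^2 .
\]
Together with~\eqref{eq:annulus}, this gives $\ip{D+\Xi}{H}\ge\omega^{3/2}\|H\|_F\ge\omega^5$. Hence
\[
\|H-\mu(D+\Xi)\|_F^2\le\|H\|_F^2-2\mu\omega^5+\mu^2\le R^2 .\qedhere
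\]
\end{proof}

An exact local minimum can be destroyed by changing a single measurement. A trap survives many changes.

\begin{prop}[stability of traps]\label{prop:stable}
Let $A$ and $A'$ be regular, and suppose that $A_i=A_i'$ for all but at most $\eta^9d$ indices. Let each define its own measurement vector through~\eqref{eq:model}. Then every trap of strength $2$ for $A'$ is a trap of strength $1$ for $A$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the set where they differ. The two values of $F(\tau E_P+\Delta)-F(\tau E_P)$ differ by at most $\sum_{i\in\Lambda}(|\ip{A_i}\Delta|+|\ip{A'_i}\Delta|)$. The right side of~\eqref{eq:rip} increases with $|\Lambda|$, and $\log(em/(\eta^9d))\le2\ell$. So this sum is at most $10(\eta^{9/2}+\eta^9\sqrt{2\ell})\,d\|\Delta\|_F\le\eta^4d\|\Delta\|_F$.
\end{proof}

\section{Planting a Trap}\label{sec:plant}

In this section we construct, for each $P$, a change of measure under which $P$ is likely to be a trap. We first choose the residuals and their multipliers, and then condition $A$ to agree with them approximately.

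\subsection{Residuals and Multipliers}

Let $z\in\R^m$ be standard Gaussian and independent of $y$. Given $\kappa,\tau>0$, define $\lambda,g\in\R^m$ by
\begin{equation}\label{eq:minty}
\lambda_i=\max\Big\{-1,\min\Big\{1,\frac{z_i-y_i/\tau}{\kappa}\Big\}\Big\},\qquad g=z-\kappa\lambda .
\end{equation}
Then $\lambda\in\Sign(g-y/\tau)$, and both $\lambda_i$ and $g_i$ are nondecreasing in $z_i$. The vector $g$ will play the role of $\cA(E_P)$. Set
\[
I=\{i:|\lambda_i|<1\},\qquad J=\{i:|\lambda_i|\le1-\eta/24\}\subseteq I .
\]
Note that $g_i=y_i/\tau$ for $i\in I$.

\begin{lem}[calibration]\label{lem:calib}
There exist $\kappa\asymp\sqrt{d/m}$ and $\tau$ satisfying~\eqref{eq:tau} such that, with probability at least $0.99$, the following hold:
\begin{itemize}
\item[(G1)] $|I|\le(1+3\eta)d$ and $|J|\ge(1+\eta)d$;
\item[(G2)] $\big|\|\lambda\|^2-\E\|\lambda\|^2\big|\le\eta^9d$;
\item[(G3)] $|\ip\lambda g|\le\eta^9d$;
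\item[(G4)] $\lambda_i=-\operatorname{sign}(y_i)\in\{-1,1\}$ for all but at most $\eps_0m$ indices.
\end{itemize}
\end{lem}

\begin{proof}
Let $k=(1+2\eta)d$ and $\kappa_0=\sqrt{k/m}$, and consider $\kappa\in[\kappa_0,2\kappa_0]$ and $\tau\in(0,1]$. We have
\[
\Pr[i\in I]=\Pr\Big[\Big|N\Big(\tfrac{s_i^\star}{\sqrt{1+\tau^2}},1\Big)\Big|<\tfrac{\kappa\tau}{\sqrt{1+\tau^2}}\Big].
\]
This is continuous in $(\kappa,\tau)$ and strictly increasing in $\tau$. It is at most $\kappa\tau$, and it is at least $\kappa\tau/3$ when $s_i^\star=0$. Hence $m\kappa\tau/6\le\E|I|\le m\kappa\tau$. So there is a unique $\tau=\tau(\kappa)$ with $\E|I|=k$. It is continuous in $\kappa$ and lies in $[\kappa_0/2,6\kappa_0]$. Along this curve $m-k\le\E\|\lambda\|^2\le m$. By the intermediate value theorem we can therefore choose $\kappa$ with $\kappa^2\E\|\lambda\|^2=k$. Gaussian integration by parts then gives
\[
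\E\ip\lambda g=\E|I|/\kappa-\kappa\,\E\|\lambda\|^2=0 .
\]
The density of $z_i-y_i/\tau$ is at most $\tau/2$, so $\E|I\setminus J|\le\frac\eta{24}m\kappa\tau\le\eta d/2$. Each of $|I|$, $|J|$, $\|\lambda\|^2$, and $\ip\lambda g$ is a sum of independent terms and has variance at most $4m$. Chebyshev's inequality and~\eqref{eq:room} give (G1)--(G3) with probability at least $0.995$. Finally, the condition in (G4) holds at $i$ unless $|y_i|<\tau(|z_i|+\kappa)$, which has probability at most $2\tau$. By Markov's inequality, (G4) fails with probability at most $2\tau/\eps_0\le0.005$.
\end{proof}

We fix these $\kappa,\tau$ and let $\cG$ be the set of pairs $(y,z)$ that satisfy (G1)--(G4). Define the constant $M=\E\|\lambda\|^2+2\eta^9d$. When (G2) holds, define also
\begin{equation}\label{eq:l0}
\lambda_0=\sqrt{M-\|\lambda\|^2},\qquad\text{so that}\qquad\eta^9d\le\lambda_0^2\le3\eta^9d .
\end{equation}
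The vector $\lambda$ always means $(\lambda_1,\dots,\lambda_m)$.

\subsection{The Planted Measure}

Fix $P\in\cP$ and write $E=E_P$. Let $\Pi$ be the orthogonal projection of $\Sym$ onto $T^\circ=T_P\cap E^\perp$. Let $G_0,\dots,G_m$ be further independent standard Gaussian vectors in $\Sym$, and set $B_0=G_0$ and $B_i=\rho A_i+\nu G_i$ for $i\ge1$. For a fixed vector $\lambda$ satisfying (G2), consider
\begin{equation}\label{eq:Y}
Y=(Y^{(1)},Y^{(2)})=\Big(\big(\ip{B_i}{E}\big)_{i=1}^m,\ M^{-1/2}\,\Pi\sum_{i=0}^m\lambda_iB_i\Big).
\end{equation}
This is a standard Gaussian vector in $\R^m\oplus T^\circ$. It is independent of $\cA(X^\star)$ because $T_P\perp X^\star$. Its two parts are noisy observations of $\cA(E)$ and of the tangential gradient.

In the \emph{planted experiment} we draw $(y,z)$ and abort unless $(y,z)\in\cG$. We then form $\lambda$ and $g$, and draw $A$ from its Gaussian law conditioned on $\cA(X^\star)+s^\star=y$ and $Y=(g,0)$. The result is a sub-probability measure. By Bayes' rule, its density with respect to the true law of $A$ is
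\begin{equation}\label{eq:L}
L_P(A)=\int\mathbf 1_{\cG}(y,z)\,\frac{p_{Y|A}(g,0)}{\varphi(g,0)}\,\varphi(z)\,dz,\qquad y=\cA(X^\star)+s^\star .
\end{equation}
Here $p_{Y|A}$ is the conditional density of~\eqref{eq:Y} given $A$, which exists since $\nu>0$. Expectations involving $L_P$ are always taken under the true law.

\begin{prop}[the planted point is a trap]\label{prop:plant}
For every $P\in\cP$,
\[
\E\big[L_P\,\mathbf 1\{P\text{ is a trap of strength }2\}\big]\ge0.9 .
\]
\end{prop}

\begin{proof}
We work in the planted experiment. By Gaussian conditioning, each coordinate of $(\Pi A_i)_{i=1}^m$ is centered with covariance $\mathrm{Id}-\rho^2\lambda\lambda^\T/M$, and we may write
\begin{equation}\label{eq:rep}
\ip{A_i}E=\rho g_i+\nu\xi_i,\qquad\Pi A_i=N_i-t\lambda_i\sum_{j=1}^m\lambda_jN_j .
\end{equation}
Here $t$ is a scalar depending on $\lambda$, and $\xi_i\in\R$ and $N_i\in T^\circ$ are standard Gaussian, independent of each other and of $(y,z)$. These formulas make sense whenever (G1) and (G2) hold, and we estimate failure probabilities on that larger event.

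\emph{Residuals and gradient.} Let $\delta=\cA(E)-g=(\rho-1)g+\nu\xi$. Then $\E\|\delta\|_1\le\nu m$, so $\|\delta\|_1\le100\nu m$ except with probability $0.01$. Given $\lambda$, each coordinate of $\Pi\sum_i\lambda_iA_i$ is centered with variance
\[
\|\lambda\|^2-\rho^2\|\lambda\|^4/M\le M-\rho^2\|\lambda\|^2\le\lambda_0^2+\nu^2m\le4\eta^9d .
\]
So its norm is at most $20\eta^{9/2}d$ except with probability $0.01$. The component of $\sum_i\lambda_iA_i$ along $E$ is $\ip\lambda{g+\delta}$. On these events and (G3) we obtain
\begin{equation}\label{eq:grad}
|\ip\lambda{\cA(\Delta)}|\le\eta^4d\,\|\Delta\|_F\qquad\text{for all }\Delta\in T_P .
\end{equation}

\emph{Growth from the kinks.} Condition on $z-y/\tau$. This determines $\lambda$, $J$, and whether (G1) and (G2) hold. The $z_i$ remain independent and Gaussian, with variance $1/(1+\tau^2)$. Hence $\cA(E)=w+\beta\xi'$, where $w$ is fixed, $\beta\ge\frac12$, and $\xi'$ is standard Gaussian and independent of the $N_i$. For $\Delta=aE+\Delta^\circ$ with $\Delta^\circ\in T^\circ$, equation~\eqref{eq:rep} shows that
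\[
\cA(\Delta)\in\big(\beta a\xi_i'+\ip{N_i}{\Delta^\circ}\big)_{i=1}^m+\operatorname{span}\{w,\lambda\}.
\]
Let $j=\lceil\eta^3d\rceil$, and let $J'\subset J$ omit $j$ indices. Project $\cA(\Delta)_{J'}$ onto a fixed subspace of dimension $|J'|-2\ge(1+0.9\eta)d$ that is orthogonal to $w_{J'}$ and $\lambda_{J'}$. The result is a standard Gaussian matrix applied to $(\beta a,\Delta^\circ)$. By Lemma~\ref{lem:smin} with deviation $0.2\eta\sqrt d$,
\[
\|\cA(\Delta)_{J'}\|\ge0.1\eta\sqrt d\,\|\Delta\|_F\qquad\text{for all }\Delta\in T_P,
\]
except with probability $e^{-\eta^2d/50}$. There are at most $\binom{2d}{j}\le e^{\eta^2d/100}$ sets $J'$, so this holds for all of them except with probability $0.01$. If $J'$ omits the $j$ entries of $x_J$ that are largest in absolute value, then $\|x_{J'}\|^2\le\|x_J\|_1^2/j$. Consequently,
\begin{equation}\label{eq:sharp}
\tfrac\eta{24}\|\cA(\Delta)_J\|_1\ge\tfrac1{240}\eta^{7/2}d\,\|\Delta\|_F\ge3\eta^4d\,\|\Delta\|_F\qquad\text{for all }\Delta\in T_P .
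\end{equation}

\emph{The trap inequality.} Let $x=\tau g-y$. Then $\lambda\in\Sign(x)$ and $x_J=0$. By the definition of $J$,
\[
\|x+\cA(\Delta)\|_1\ge\|x\|_1+\ip\lambda{\cA(\Delta)}+\tfrac\eta{24}\|\cA(\Delta)_J\|_1\ge\|x\|_1+2\eta^4d\,\|\Delta\|_F,
\]
where we used~\eqref{eq:grad} and~\eqref{eq:sharp}. The true residual at $\tau E$ is $x+\tau\delta$. Replacing $x$ by it on both sides costs at most $2\tau\|\delta\|_1\le\tau\omega^4m$. The total probability of failure or abortion is at most $0.04$.
\end{proof}

\section{The Second Moment of the Planted Measure}\label{sec:second}

We now show that planting at a random $P$ changes the law of $A$ only mildly, and that nearby pairs contribute very little to the second moment.

\begin{prop}[second moment]\label{prop:second}
There is a universal constant $C_0$ such that
\begin{align}
\iint\E[L_PL_{P'}]\,d\pi(P)\,d\pi(P')&\le n^{C_0r^2},\label{eq:all}\\
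\iint_{\|P-P'\|\le8\omega^2}\E[L_PL_{P'}]\,d\pi(P)\,d\pi(P')&\le2^{-d/2}e^{37\eps_0d}.\label{eq:near}
\end{align}
\end{prop}

Given $P$ and $P'$, choose orthonormal bases $(u_j)$ and $(u_j')$ of their ranges with $\ip{u_j}{u_k'}=0$ for $j\ne k$ and $c_j=\ip{u_j}{u_j'}\ge0$. Put $s_j=(1-c_j^2)^{1/2}$. These are the cosines and sines of the principal angles, and $\|P-P'\|=\max_js_j$. For almost every pair, all $c_j$ lie in $(0,1)$, and we assume this from now on. The planes $\operatorname{span}\{u_j,u_j'\}$ are mutually orthogonal.

\subsection{A Pair of Test Matrices}

The following construction will be used in each of these planes.

\begin{lem}\label{lem:tilt}
Let $u,u'$ be unit vectors with $c=\ip u{u'}\in(0,1)$, and let $q\in[0,1)$. Set $s^2=1-c^2$, $b=s/\sqrt{1-qc^2}\in(0,1]$, $W=uu'^\T+u'u^\T$, and
\[
\Theta=\frac b{s^2}\Big(uu^\T-\frac c2W\Big)+\frac{1-b}{4c}W .
\]
Define $\Theta'$ by exchanging $u$ and $u'$. Then $\|\Theta\|_F=\|\Theta'\|_F$ and
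\[
\ip{uu^\T}\Theta=\frac{1+b}2,\qquad\ip{u'u'^\T}\Theta=\frac{1-b}2,\qquad\|\Theta\|_F^2+q\ip\Theta{\Theta'}\le1 .
\]
\end{lem}

\begin{proof}
The norms agree by symmetry, and the two identities follow from $\ip{uu^\T}W=\ip{u'u'^\T}W=2c$. The projector onto $\operatorname{span}\{u,u'\}$ is $Q=(uu^\T+u'u'^\T-cW)/s^2$. Thus
\[
\frac{\Theta+\Theta'}2=\frac b2Q+\frac{1-b}{4c}W,\qquad\frac{\Theta-\Theta'}2=\frac b{2s^2}(uu^\T-u'u'^\T).
\]
Since $\tr W=2c$ and $\|W\|_F^2=2(1+c^2)$, we get
\[
\|\Theta\|_F^2+q\ip\Theta{\Theta'}=(1+q)\Big[\frac b2+\frac{(1-b)^2(1+c^2)}{8c^2}\Big]+\frac{(1-q)b^2}{2s^2}.
\]
The definition of $b$ gives $(1-q)b^2/s^2=1-qb^2=(1-b^2)/c^2$. So the last expression equals
\[
1-\frac{1-b}2\Big[(1-qb)-\frac{(1+q)(1+c^2)}4\cdot\frac{1-qb^2}{1+b}\Big].
\]
The bracket is nonnegative because $(1+q)(1+c^2)\le4$ and $(1-qb)(1+b)\ge1-qb^2$.
\end{proof}

\subsection{The Two-Point Bound}

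\begin{lem}\label{lem:two}
Let $\gamma=\frac12\log2-36\eps_0>0$ and $b_j=b_j(q)=s_j/(1-qc_j^2)^{1/2}$. Then
\[
\E[L_PL_{P'}]\le n^{Cr^2}\max_{0\le q\le1-\omega^2}\ \prod_{j=1}^r\Big(s_j^{-1}e^{-\gamma(1-b_j^2)}\Big)^{n-3r-1}.
\]
\end{lem}

\begin{proof}
We prove the bound conditionally on $y$. Primed symbols refer to $P'$, to a second variable $z'$, and to independent copies $G_i'$. The matrices $A_i$ and the vector $y$ are shared. By~\eqref{eq:L},
\begin{equation}\label{eq:pair}
\E[L_PL_{P'}\mid y]=\iint\mathbf 1_\cG(y,z)\mathbf 1_\cG(y,z')\;p(o)\,\frac{\varphi(z)\varphi(z')}{\varphi(g,0)\varphi(g',0)}\,dz\,dz',
\end{equation}
where $o=(g,0,g',0)$ and $p$ is the joint density of $(Y,Y')$ for the given $\lambda,\lambda'$. This is a centered Gaussian density. Call its covariance $\Sigma$.

\emph{Step 1: Fixing the overlap.} Let $\hat q=\rho^2\ip\lambda{\lambda'}/M$. By (G4) and~\eqref{eq:l0}, we have $(1-4\eps_0)m\le\ip\lambda{\lambda'}\le M-\eta^9d$. Hence $1-5\eps_0\le\hat q\le1-2\omega^2$. Round $\hat q$ up to a multiple $q$ of $m^{-3}$, so that
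\[
1-5\eps_0\le q\le1-\omega^2 .
\]
There are at most $m^3\le n^6$ possible values. It suffices to bound the part of~\eqref{eq:pair} on which $q$ takes one fixed value.

\emph{Step 2: The determinant.} We have $\det\Sigma=\det(\mathrm{Id}-K^\T K)$, where $K$ is the cross-covariance of $Y$ and $Y'$. Each of $Y,Y'$ is $\rho$ times a contraction of $A$ plus independent noise, so $\|K\|\le\rho^2$. The diagonal blocks of $K$ are $\chi\,\mathrm{Id}_m$, with $\chi=\rho^2\ip E{E'}$, and $\hat q\,\Pi\Pi'$. Each off-diagonal block has rank at most one. By interlacing of singular values, $\det\Sigma$ is at least $(1-\rho^4)^2$ times the determinant obtained by deleting the off-diagonal blocks.

For a unit vector $v$ orthogonal to all $u_j,u_j'$, consider $(u_jv^\T+vu_j^\T)/\sqrt2$ and its primed version. They form a pair of singular vectors of $\Pi\Pi'$ with singular value $c_j$. This gives each $c_j$ with multiplicity $n-2r$. At most $2r^2$ singular values remain, and they are at most one. Since $\hat q\le q\le1-\omega^2$ and $\omega\ge1/n$,
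\begin{equation}\label{eq:det}
\det\Sigma\ge n^{-Cr^2}(1-\chi^2)^m\prod_j(1-q^2c_j^2)^n .
\end{equation}

\emph{Step 3: The quadratic form.} Every linear functional $\Phi$ of $(Y,Y')$ satisfies
\begin{equation}\label{eq:dual}
\tfrac12\ip o{\Sigma^{-1}o}\ge\Phi(o)-\tfrac12\Var\Phi .
\end{equation}
Apply Lemma~\ref{lem:tilt} to $(u_j,u_j',q)$ to obtain $\Theta_j,\Theta_j'$. Set $\Theta=r^{-1/2}\sum_j\Theta_j\in T_P$ and $\Theta'=r^{-1/2}\sum_j\Theta_j'\in T_{P'}$. The planes are orthogonal, so $\|\Theta\|_F^2+q\ip\Theta{\Theta'}\le1$. This implies $\|\Theta\|_F^2\le\omega^{-2}$, and therefore
\begin{equation}\label{eq:cost}
\kappa^2M\big(\|\Theta\|_F^2+\hat q\ip\Theta{\Theta'}-1\big)\le\kappa^2Mm^{-3}\omega^{-2}\le1 .
\end{equation}
Let $\zeta=\ip E\Theta=\ip{E'}{\Theta'}=\frac1r\sum_j\frac{1+b_j}2\in(0,1]$, and define
\[
S=\begin{pmatrix}1&\chi\\\chi&1\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}\zeta&\rho^2\ip E{\Theta'}\\\rho^2\ip{E'}\Theta&\zeta\end{pmatrix}
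=\frac1r\sum_j\frac12\begin{pmatrix}1+b_j&\rho^2(1-b_j)\\\rho^2(1-b_j)&1+b_j\end{pmatrix}.
\]
The variable
\[
\Phi_0=\sum_{i=1}^m\lambda_i\ip{B_i}\Theta+\lambda_0\ip{B_0}{\Pi\Theta}=\zeta\ip\lambda{Y^{(1)}}+\sqrt M\ip{Y^{(2)}}{\Pi\Theta}
\]
is a linear functional of $Y$. For $v,v'\in\R^m$ take $\Phi=\ip v{Y^{(1)}}+\ip{v'}{Y'^{(1)}}-\kappa(\Phi_0+\Phi_0')$. Write $\bv_i=(v_i,v_i')^\T$, and define $\bg_i$ and $\bl_i$ in the same way. Using $\|\Pi\Theta\|_F^2=\|\Theta\|_F^2-\zeta^2$, we compute
\begin{align*}
\Phi(o)&=\sum_{i=1}^m\ip{\bv_i}{\bg_i}-\kappa\zeta\big(\ip\lambda g+\ip{\lambda'}{g'}\big),\\
\Var\Phi&=\sum_{i=1}^m\big(\ip{\bv_i}{S\bv_i}-2\kappa\ip{\bv_i}{\Gamma\bl_i}\big)+2\kappa^2M\big(\|\Theta\|_F^2+\hat q\ip\Theta{\Theta'}\big)-\kappa^2\zeta^2(\lambda_0^2+\lambda_0'^2).
\end{align*}
Choose $\bv_i=S^{-1}(\bg_i+\kappa\Gamma\bl_i)$ in~\eqref{eq:dual}. Next, $z=g+\kappa\lambda$ gives
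\[
\frac{\varphi(z)}{\varphi(g,0)}=\frac1{\varphi(0_{T^\circ})}\exp\Big(-\kappa\ip\lambda g-\frac{\kappa^2}2(M-\lambda_0^2)\Big),
\]
and likewise for $z'$. Let $\varphi_S$ be the $N(0,S)$ density on $\R^2$. We combine these formulas with~\eqref{eq:det} and~\eqref{eq:cost}. The normalizing constants of $T^\circ$ and $T'^\circ$ cancel, and the integrand of~\eqref{eq:pair} is at most
\begin{equation}\label{eq:integrand}
n^{Cr^2}e^{\mathcal E}\prod_{j=1}^r(1-q^2c_j^2)^{-n/2}\prod_{i=1}^m\varphi_S(\bg_i+\kappa\Gamma\bl_i).
\end{equation}
Here, by (G3) and~\eqref{eq:l0},
\begin{equation}\label{eq:err}
\mathcal E=-\kappa(1-\zeta)\big(\ip\lambda g+\ip{\lambda'}{g'}\big)+\frac{\kappa^2}2(1-\zeta^2)(\lambda_0^2+\lambda_0'^2)\le(1-\zeta)\eta d=\frac{\eta n}2\sum_j(1-b_j).
\end{equation}

\emph{Step 4: The change of variables.} The matrix $\Gamma$ depends only on $P$, $P'$, and $q$. It is an average of positive definite matrices whose determinants are
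\[
b_j+\tfrac14(1-\rho^4)(1-b_j)^2\ge\tilde b_j:=\max\{b_j,\nu^2/4\}.
\]
By concavity of $\log\det$,
\[
\prod_j\tilde b_j^{1/r}\le\det\Gamma\le\zeta^2\le1 .
\]
The piecewise affine map $(z_i,z_i')\mapsto\bg_i+\kappa\Gamma\bl_i$ is injective on $\R^2$. Indeed, if two points have the same image, the increments between them satisfy $\Delta\bg=-\kappa\Gamma\Delta\bl$. Monotonicity in~\eqref{eq:minty} gives $\ip{\Delta\bg}{\Delta\bl}\ge0$. Since $\Gamma\succ0$, both increments vanish and the two points coincide.

The Jacobian determinant of this map is $1$, $\zeta$, or $\det\Gamma$, according as $i$ lies in none, one, or both of $I$ and $I'$. By (G1), the product of these determinants over $i$ is at least
\[
(\det\Gamma)^{(|I|+|I'|)/2}\ge\prod_j\tilde b_j^{(1+3\eta)n}.
\]
Since $\varphi_S$ is a probability density, the last product in~\eqref{eq:integrand} has integral at most $\prod_j\tilde b_j^{-(1+3\eta)n}$ over our region. With~\eqref{eq:err}, this part of~\eqref{eq:pair} is therefore at most
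\begin{equation}\label{eq:hj}
n^{Cr^2}\prod_jh_j^n,\qquad h_j=(1-q^2c_j^2)^{-1/2}\,\tilde b_j^{-1-3\eta}\,e^{\eta(1-b_j)/2}.
\end{equation}

\emph{Step 5: A scalar estimate.} Put $x_j=1-b_j^2\in[0,1]$. The definition of $b_j$ gives the identity
\[
(1-q^2c_j^2)\,b_j^2=s_j^2(1+qx_j).
\]
Concavity of the logarithm gives $\log(1+qx_j)\ge(1-5\eps_0)x_j\log2$, and also
\[
\log\frac1{\tilde b_j}\le\frac{\log(4/\nu^2)}{1-\nu^2/4}(1-b_j)\le11\ell x_j .
\]
Since $\eta\ell=\eps_0$ and $\tilde b_j\ge b_j$, we conclude that
\[
h_j\le s_j^{-1}(1+qx_j)^{-1/2}e^{34\eps_0x_j}\le s_j^{-1}e^{-\gamma x_j}.
\]
We also have $h_j\le n^C$, directly from~\eqref{eq:hj}. Use this second bound for $3r+1$ of the $n$ factors in $h_j^n$, and the first bound for the others.
\end{proof}

\subsection{Averaging over Pairs}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
The ranges of $P$ and $P'$ are independent uniform subspaces of a space of dimension $n-r$. So the $c_j$ are distributed as the singular values of the block in Lemma~\ref{lem:corner} with $k=n-r$. Hence
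\[
\iint\prod_js_j^{-(n-3r-1)}\,d\pi\,d\pi=\frac{\operatorname{vol}\{Z\in\R^{r\times r}:\|Z\|<1\}}{\int_{\|Z\|<1}\det(\mathrm{Id}-Z^\T Z)^{(n-3r-1)/2}\,dZ}\le2n^{r^2}.
\]
The inequality holds because the integrand in the denominator is at least $(1-n^{-2})^{nr/2}\ge\frac12$ on $\{\|Z\|<1/n\}$. Together with Lemma~\ref{lem:two}, this proves~\eqref{eq:all}.

If $\|P-P'\|\le8\omega^2$ and $q\le1-\omega^2$, then $b_j^2\le s_j^2/(1-q)\le64\omega^2$ for every $j$. So the left side of~\eqref{eq:near} is at most
\[
n^{Cr^2}\exp\big(-\gamma(1-64\omega^2)\,r(n-3r-1)\big)\le e^{-(\gamma-\eps_0)d},
\]
because $\omega$ and $(r\log n)/n$ are small.
\end{proof}

\section{Putting Everything Together}

Propositions~\ref{prop:plant} and~\ref{prop:second} produce many traps with probability at least $n^{-Cr^2}$. Proposition~\ref{prop:stable} transfers them to a typical measurement operator, and Proposition~\ref{prop:basin} turns them into basins.

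\begin{thm}[spurious local minima in robust low-rank matrix recovery]\label{thm:main}
For every $\eps\in(0,\frac12)$ there is a constant $C_\eps$ with the following property. Let $n\ge3$, let $X^\star=U^\star U^{\star\T}$ be an $n\times n$ matrix of rank $r$ with $\|X^\star\|_F=1$, and let $s^\star\in\R^m$ be fixed with at most $m/2$ nonzero entries. Let $A_1,\dots,A_m$ have i.i.d.\ standard Gaussian entries. Suppose that $C_\eps nr\le m\le n^2/\log^{20}n$, and put $\omega=n/m$. Then, with probability at least
\[
1-\exp\Big(-\frac{(nr)^2}{m\log^{19}(m/n)}\Big)\ge1-\frac1n,
\]
there exist $R\ge\omega^3$, $N\ge2^{(1/2-\eps)nr}$, and $V_1,\dots,V_N\in\R^{n\times r}$ such that the sets
\[
\cB_j=\Big\{U:\min_{O\in\mathcal O_r}\|U-V_jO\|_F\le R\Big\}
\]
are pairwise disjoint and have the following properties.
\begin{itemize}
\item[(a)] We have $f\ge f(V_j)+\omega^4$ on the boundary of $\cB_j$. Hence the interior of $\cB_j$ contains a local minimum of $f$.
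\item[(b)] Every $U\in\cB_j$ satisfies $f(U)\ge f(U^\star)+\frac14$ and $\|UU^\T-X^\star\|_F\ge1-\eps$. Hence this local minimum is spurious.
\item[(c)] Let $U_0\in\cB_j$ and $U_{k+1}=U_k-\mu_k(D_k+\Xi_k)$, with arbitrary $D_k\in\partial f(U_k)$, $0\le\mu_k\le\omega^5$, and $\|\Xi_k\|_F\le\omega^2$. Then $U_k\in\cB_j$ for all $k$.
\end{itemize}
\end{thm}

When $r$ and $m/n$ are fixed, the failure probability is exponentially small in $n$. Random outliers that are independent of $\cA$ are covered by conditioning on $s^\star$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Many traps with small probability.} Let $\mathcal T(A)$ be the closed set of traps of strength $2$, and put $K_0=n^{C_0r^2}$. Define
\[
Z_1=\mathbf 1\{A\text{ is regular}\}\int_{\mathcal T(A)}L_P\,d\pi(P),\qquad Z_2=\iint_{\|P-P'\|\le8\omega^2}L_PL_{P'}\,d\pi(P)\,d\pi(P').
\]
By~\eqref{eq:all}, $\E Z_1^2\le K_0$. By Propositions~\ref{prop:rip} and~\ref{prop:plant} and the Cauchy--Schwarz inequality, $\E Z_1\ge0.9-(K_0e^{-d})^{1/2}\ge\frac12$. The Paley--Zygmund inequality gives $\Pr[Z_1\ge\frac14]\ge1/(16K_0)$. Applying Markov's inequality to~\eqref{eq:near}, we find that the event
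\begin{equation}\label{eq:event}
Z_1\ge\tfrac14,\qquad Z_2\le32K_0\,2^{-d/2}e^{37\eps_0d}
\end{equation}
has probability at least $1/(32K_0)$.

On this event $A$ is regular. Choose a maximal family $P_1,\dots,P_N\in\mathcal T(A)$ with $\|P_i-P_j\|>4\omega^2$ for $i\ne j$. By maximality, $\mathcal T(A)$ splits into $N$ measurable cells of diameter at most $8\omega^2$. The Cauchy--Schwarz inequality over the cells gives $Z_1^2\le NZ_2$. Therefore
\[
N\ge\frac{2^{d/2}e^{-37\eps_0d}}{512K_0}\ge2^{d/2}e^{-38\eps_0d}\ge2^{(1/2-\eps)d}.
\]

\emph{Amplification.} Let $\cS$ be a compact subset of the event~\eqref{eq:event} with probability at least $1/(64K_0)$, and put $h=\eta^9d$. By Lemma~\ref{lem:hamming}, $A$ differs from some $A'\in\cS$ in at most $h$ matrices, except with probability
\[
64K_0e^{-h^2/m}\le e^{-h^2/(2m)}.
\]
The inequality follows from~\eqref{eq:room}. If $A$ is also regular, Proposition~\ref{prop:stable} shows that the $N$ separated traps $P_j$ of $A'$ are traps of strength $1$ for $A$.

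\emph{The basins.} Take $V_j\in\cU_{P_j}$, so that $\cB_j=\cB_{P_j}$ with $R=\sigma\omega^2\ge\omega^3$. If $\cB_i$ and $\cB_j$ meet, there are $V\in\cU_{P_i}$ and $V'\in\cU_{P_j}$ with $\|V-V'\|_F\le2\sigma\omega^2$. Then $\|P_i-P_j\|=\sigma^{-2}\|VV^\T-V'V'^\T\|\le4\omega^2$, so $i=j$. Parts (a) and (c) follow from Proposition~\ref{prop:basin} and the compactness of $\cB_j$.

For (b), note that every $U\in\cB_j$ has $\|UU^\T\|_F\le\sqrt r\|U\|^2\le2\tau$. Hence $\|UU^\T-X^\star\|_F\ge1-2\tau$ and $f(U)\ge f(0)-20\tau$. Moreover,
\[
f(0)-f(U^\star)=\frac1m\sum_i\big(|s_i^\star+\ip{A_i}{X^\star}|-|s_i^\star|\big).
\]
Each term has nonnegative mean, and at least half of them have mean $\E|N(0,1)|>0.797$. By Gaussian concentration, $f(0)-f(U^\star)\ge0.3$ except with probability $e^{-m/250}\le e^{-d}$. Since $\tau$ is small, (b) follows.

The total failure probability is at most $e^{-h^2/(2m)}+2e^{-d}\le e^{-h^2/(4m)}\le\exp(-d^2/(m\ell^{19}))$.
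\end{proof}

\section{Conclusion}

We showed that the factored $\ell_1$ formulation of PSD low-rank matrix recovery has exponentially many spurious local minima with high probability. This holds from the optimal order of measurements up to nearly the ambient dimension, with or without outliers, and it answers the landscape question of~\cite{LZSV}. An explanation of why the randomly initialized SubGM succeeds must therefore use the trajectory of the method or the size of its steps.

Several questions remain. We have not proved an upper bound matching $2^{nr/2}$, and we have not optimized the constants or the powers of $\omega$ and $\log n$. Our amplification step stops working when $m$ approaches $n^2$, and it would be interesting to know for which larger $m$, if any, the landscape becomes benign. Finally, the test matrices in Lemma~\ref{lem:tilt} use symmetry, so the regularized rectangular formulation of~\cite{LZSV} is not covered.

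\appendix
\section{Proof of Proposition~\ref{prop:rip}}\label{app}

For $G\in\Sym$, let $\psi(G)$ be the supremum of $\ip G\Delta$ over all $\Delta\in\Sym$ of rank at most $2r$ with $\|\Delta\|_F\le1$. The function $\psi$ is $1$-Lipschitz, and $\psi(G)\le\sqrt{2r}\|G\|$. A standard Gaussian $G\in\Sym$ is the symmetric part of a matrix with i.i.d.\ standard Gaussian entries, so $\E\|G\|\le2\sqrt n$ by~\cite[Theorem II.13]{DS}. Gaussian concentration then gives
\[
\Pr[\psi(G)>3\sqrt d+t]\le e^{-t^2/2}.
\]
Apply this to $G=k^{-1/2}\sum_{i\in\Lambda}\pm A_i$, where $k=|\Lambda|$, with $t^2=2d+2k\log(4em/k)$. For each $k$ there are at most $(2em/k)^k$ choices of $\Lambda$ and of the signs. The total failure probability is therefore at most $\sum_{k\ge1}2^{-k}e^{-d}=e^{-d}$. Outside the failure event, choosing the signs to be those of $\ip{A_i}\Delta$ gives
\[
\sum_{i\in\Lambda}|\ip{A_i}\Delta|\le\sqrt k\,(3\sqrt d+t)\|\Delta\|_F\le5\Big(\sqrt{kd}+k\sqrt{\log(em/k)}\Big)\|\Delta\|_F ,
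\]
which is~\eqref{eq:rip}.\qed

\end{document}
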